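# Sharp Total Variation Bounds for Two-Scale Diffusion Approximations of Many-Server Queues with Overdispersed Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a many-server queue with abandonment whose arrival intensity is a Cox–Ingersoll–Ross (CIR) process with mean $\lambda$ and variance of order $\lambda^{1+\alpha}$, $\alpha\in[0,1)$. Huang, Ji, and Zhang (2026) proposed a diffusion approximation that preserves this intensity. When the service and abandonment rates differ, they bounded its steady-state error on smooth test functions by $O(\lambda^{-(2+\alpha)/4})$. We improve the rate to $O(\lambda^{-(1+\alpha)/2})$ and remove the smoothness requirement: the bound holds in polynomially weighted total variation once the diffusion is rounded to the queue lattice. In particular, it covers delay probabilities, and the error in the mean number of customers stays bounded as $\lambda$ grows. We also extend their $O(\lambda^{-(1-\alpha)/2})$ bound for the Ornstein–Uhlenbeck (OU) approximation to total variation. For $\alpha\in(0,1)$, both rates are attained by smooth functions of the queue length alone. The proofs move derivatives from the solution of the Poisson equation onto the stationary distribution of the exact queue.

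## 1. Introduction

Service systems are often staffed to meet a target probability of delay. That probability is hard to compute when demand is more variable than a Poisson process and remains high or low for long periods. Hong et al. (2023) model such demand by a doubly stochastic Poisson process with a CIR intensity, under which arrival counts have variance of order $\lambda^{1+\alpha}$. The number of customers then fluctuates on the scale $\lambda^{(1+\alpha)/2}$, so one customer has size $\delta=\lambda^{-(1+\alpha)/2}$ after normalization.

Huang, Ji, and Zhang (2026), henceforth HJZ, developed two diffusion approximations for this queue. Both represent individual arrivals and departures by a Brownian term with volatility $c$ of order $\lambda^{-\alpha/2}$. One keeps the CIR intensity, and the other replaces it with an OU process. For twice differentiable test functions, HJZ proved an $O(\lambda^{-(1-\alpha)/2})$ error bound for the OU-based diffusion. For the CIR-preserving diffusion, they proved $O(\delta)$ when the service rate $\mu$ equals the abandonment rate $\theta$, and $O(\delta c^{-1/2})=O(\lambda^{-(2+\alpha)/4})$ otherwise.

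They left three questions open (HJZ, Sections 3.2 and 7). Can the CIR rate be improved for queue-length observables when $\mu\ne\theta$? Can the guarantees be extended to delay probabilities? Does a smooth function of the queue length alone attain the OU rate? We answer all three affirmatively.

The factor $c^{-1/2}$ comes from a pointwise bound on the second derivative of the Poisson-equation solution. For discontinuous test functions, pointwise bounds are worse still. The approximation error, however, involves this derivative only through its expectation under the exact stationary distribution. We prove that this distribution is smooth enough in the queue coordinate to absorb the loss, even though it lives on a lattice.

### 1.1. Main Contributions

First, we bound the error of the variance-matched CIR-preserving diffusion by $C\delta$ in weighted total variation, for all $\mu,\theta>0$ (Theorem 1). On the test class of HJZ, this gains a factor of $\lambda^{\alpha/4}$ when $\mu\neq\theta$. It also gives $O(\delta)$ bounds for the queue-length distribution function and for the time-average and customer-average delay probabilities.

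Second, we obtain the corresponding total variation bound for the OU-based diffusion (Theorem 2). For $\alpha\in(0,1)$, each of the two rates is attained by a fixed smooth, compactly supported function of the queue length (Propositions 1 and 3).

Third, we establish first- and second-order smoothness estimates for the exact stationary distribution (Proposition 2). Combined with an exact averaging identity, they reduce the generator comparison to bounds on first derivatives of the diffusion semigroup.

### 1.2. Related Works

**Steady-State Diffusion Approximations.** Generator comparison for queues was developed by Gurvich (2014) and Braverman and Dai (2017). Braverman, Dai, and Feng (2017) obtained $O(\lambda^{-1/2})$ Wasserstein and Kolmogorov bounds for the one-dimensional Erlang-A model. Braverman (2022) compares generators by interpolating between a lattice and the continuum, and our averaging identity serves a similar purpose. The closest work is HJZ. We take from it the model, the two diffusions, variance matching, the Lyapunov function, and the observation that counting noise and intensity noise smooth the queue on the scales $c\sqrt t$ and $t^{3/2}$.

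**Smoothness Estimates.** Socoll and Barbour (2009) and Barbour, Luczak, and Xia (2018) prove total variation approximations for equilibria of single-scale population processes. The idea of first showing that the equilibrium distribution changes little under a lattice shift comes from that literature; see also Röllin and Ross (2015). Our commutation between the discrete gradient and the queue semigroup is the birth–death intertwining of Chafaï and Joulin (2013), which Cloez and Delplancke (2016) apply to Stein factors. Gradient bounds of order $t^{-3/2}$ for kinetic diffusions appear in Guillin and Wang (2012). We prove ours with a time-dependent quadratic form, following Hérau (2007), Villani (2009), Baudoin (2017), and Baudoin, Gordina, and Mariano (2018). We localize that computation away from the CIR boundary and apply it to the exact jump process as well as to the diffusions.

### 1.3. Notation and Organization

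We write $\nu(h)=\int h\,d\nu$, $w(y,u)=1+|y|+|u|$, and $\|h\|_k=\sup|h|/w^k$, where the supremum is over the domain of $h$. Subscripts $y$ and $u$ denote partial derivatives. Dependence on $\lambda$ is usually suppressed. Constants $C$ may depend on $\mu,\theta,\kappa,\sigma,\alpha,\bar\beta,\bar c$ and on the weight exponents in use. They do not depend on $\lambda$, $c$, or the test function.

Section 2 defines the model. Sections 3 and 4 treat the CIR-preserving and OU-based diffusions, Section 5 discusses implications, and Section 6 concludes. Proofs are in the supplementary material that follows the references.

## 2. Problem Formulation

The system has $n$ servers, exponential service times with rate $\mu$, and exponential patience times with rate $\theta$. The number of customers $X(t)$ decreases by one at rate $\mu\min(X,n)+\theta(X-n)^+$. It increases by one at rate $I(t)$, where
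$$dI(t)=\kappa(\lambda-I(t))\,dt+\sigma\sqrt{\lambda^\alpha I(t)}\,dB_2(t).$$

**Assumption 1.** The parameters satisfy $\mu,\theta,\kappa,\sigma>0$, $\alpha\in[0,1)$, $\lambda\ge1$, and $2\kappa\lambda^{1-\alpha}\ge\sigma^2$.

The last inequality keeps $I$ strictly positive.

### 2.1. Normalization and the Two Diffusions

Set
$$\delta=\lambda^{-(1+\alpha)/2},\qquad \varepsilon=\lambda^{-(1-\alpha)/2},\qquad r=\lambda^{-\alpha},\qquad \beta=\delta(n\mu-\lambda),$$
so that $\delta=r\varepsilon$. The scaled state $(\tilde X,\tilde I)=(\delta(X-n),\delta(I-\lambda))$ takes values in $\mathbb L\times J$, where $\mathbb L=\delta(\mathbb Z_+-n)$ and $J=(-1/\varepsilon,\infty)$. Define
$$g(y)=\mu\min(y,0)+\theta y^+,\qquad q(y)=\beta+g(y),\qquad v(u)=1+\varepsilon u .$$

The CIR-preserving diffusion on $\mathbb R\times J$ is
$$dY=(Z-q(Y))\,dt+c\,dB_1,\qquad dZ=-\kappa Z\,dt+\sigma\sqrt{v(Z)}\,dB_2, \tag{1}$$
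with independent Brownian motions $B_1$ and $B_2$. The OU-based diffusion on $\mathbb R^2$ is (1) with $v$ replaced by $1$. *Variance matching* means $c=c^*:=\sqrt{2r}$.

**Assumption 2.** For fixed constants $\bar\beta$ and $\bar c\ge\sqrt2$, we have $|\beta|\le\bar\beta$ and $0<c\le\bar c$.

The three processes have unique stationary distributions (HJZ, Lemmas 1 and 2), denoted by $\pi$, $\pi^{\rm CIR}$, and $\pi^{\rm OU}$. This is the only result of HJZ that our proofs use. Random variables without a time argument are stationary.

### 2.2. Weighted Total Variation

For $m\ge0$, define
$$d_m(\nu,\nu')=\sup\{|\nu(h)-\nu'(h)|:\ h\text{ Borel},\ |h|\le w^m\}.$$
A lattice distribution and a continuous one are mutually singular, so one of them must be adjusted on the scale of a single customer. We use both adjustments.

- Let $\bar\pi$ be the law of $(\tilde X+\delta\xi,\tilde I)$, where $\xi$ is independent with density $(1-|s|)^+$.
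- Let $\pi^{\rm CIR}_\delta$ be the law of $(\delta\lfloor Y/\delta\rfloor,Z)$ under $\pi^{\rm CIR}$.

## 3. Analysis of the CIR-Preserving Diffusion Approximation

### 3.1. Steady-State Error Bounds

**Theorem 1.** *Suppose Assumptions 1 and 2 hold and $c\ge\delta$. For every $m\ge0$,*
$$d_m(\bar\pi,\pi^{\rm CIR})+d_m(\pi,\pi^{\rm CIR}_\delta)\le C\Big(\delta+\Big|r-\frac{c^2}2\Big|\Big). \tag{2}$$
*Under variance matching, the right-hand side is $C\lambda^{-(1+\alpha)/2}$.*

The bound holds for every $\lambda$ allowed by the assumptions, and $c^*\ge\delta$ always holds. For piecewise Lipschitz test functions, no lattice adjustment is needed.

**Corollary 1.** *Suppose Assumptions 1 and 2 hold. Let $h(y,u)=h_1(y,u)\mathbb I\{y\in\mathcal I\}$, where $\mathcal I$ is an interval and $h_1$ is Borel and locally Lipschitz in $y$, with $\|h_1\|_m\le1$ and $\|\partial_yh_1\|_m\le1$. If $c\ge\delta$ or $\mathcal I=\mathbb R$, then*
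$$|\pi(h)-\pi^{\rm CIR}(h)|\le C\Big(\delta+\Big|r-\frac{c^2}2\Big|\Big). \tag{3}$$

Theorem 2 of HJZ bounds the same error for $C^2$ functions whose derivatives up to order two grow polynomially. When $\mu\ne\theta$, their bound is the right-hand side of (3) multiplied by $c^{-1/2}$. Corollary 1 removes this factor over their entire range $0<c\le\bar c$.

### 3.2. Delay Probabilities and Queue-Length Moments

**Corollary 2.** *Under Assumptions 1 and 2 and variance matching, the CIR-preserving diffusion satisfies*
$$|\mathbb P(\tilde X\le a)-\mathbb P(Y\le a)|\le C\delta(1+|a|)^{-m},\qquad a\in\mathbb R,\ m\ge0, \tag{4}$$
$$|\mathbb P(X\ge n)-\mathbb P(Y\ge0)|+\big|\lambda^{-1}\mathbb E[I\,\mathbb I\{X\ge n\}]-\mathbb E[v(Z)\mathbb I\{Y\ge0\}]\big|\le C\delta, \tag{5}$$
$$|\mathbb EX-n-\delta^{-1}\mathbb EY|+|\mathbb E(X-n)^+-\delta^{-1}\mathbb EY^+|\le C. \tag{6}$$

The exact quantities in (5) are the fraction of time all servers are busy and the fraction of customers who must wait.

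### 3.3. Sharpness of the CIR Bound

No continuous approximation can improve the order of (4). By Lemma 1(a) below, half the mass of $\tilde X$ lies on $O(1/\delta)$ points, so $\tilde X$ has an atom of mass at least $\delta/C$. For $\alpha>0$, the rate is also attained by a test function that is too smooth to detect the lattice.

**Proposition 1.** *Suppose Assumptions 1 and 2 hold, $\alpha\in(0,1)$, $c=c^*$, and $\beta$ converges as $\lambda\to\infty$. There is a function $h\in C_c^\infty(\mathbb R)$ of $y$ alone, independent of $\lambda$, such that*
$$\liminf_{\lambda\to\infty}\ \delta^{-1}|\pi(h)-\pi^{\rm CIR}(h)|>0 .$$

Since $\bar\pi(h)-\pi(h)=O(\delta^2)$ for this $h$, the distance $d_m(\bar\pi,\pi^{\rm CIR})$ has exact order $\delta$.

### 3.4. Smoothness of the Exact Stationary Distribution

Let $\nabla\psi(y,u)=\delta^{-1}[\psi(y+\delta,u)-\psi(y,u)]$. The following estimates are the main ingredient of both theorems.

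**Proposition 2.** *Under Assumptions 1 and 2, for every $k\ge0$, every Borel function $\psi$ on $\mathbb L\times J$ with $\|\psi\|_k<\infty$, and every $\tau\in(0,1]$,*
$$|\pi(\nabla\psi)|\le C\|\psi\|_k, \tag{7}$$
$$|\pi(\nabla^2\psi)|\le C\big(\tau\|\nabla\psi\|_k+\tau^{-1/2}\|\psi\|_k\big), \tag{8}$$
$$|\pi(\nabla^2\psi)|\le Cr^{-1/2}\|\psi\|_k. \tag{9}$$

To see how they are used, let $P_t$ be the diffusion semigroup. Up to first-order differences, the generator error consists of second differences of local averages of $P_th$, with coefficients of order $\delta$. For bounded $h$, the derivative $\partial_yP_th$ is of order $t^{-3/2}$, which is not integrable at zero. Taking $\tau=t$ in (8) replaces it with the integrable $t^{-1/2}$. One further term has the form $r\nabla^2\psi$ with $\psi$ of order $\delta\,\partial_yP_th$. For that term, (9) and the counting-noise bound $|\partial_yP_th|\lesssim(rt)^{-1/2}$ cancel the factor $r$.

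## 4. Analysis of the OU-Based Diffusion Approximation

### 4.1. Steady-State Error Bounds

**Theorem 2.** *Suppose Assumptions 1 and 2 hold. For every $m\ge0$,*
$$d_m(\bar\pi,\pi^{\rm OU})\le C\Big(\varepsilon+\Big|r-\frac{c^2}2\Big|\Big). \tag{10}$$
*The same bound holds for $|\pi(h)-\pi^{\rm OU}(h)|$, for every $h$ of the form in Corollary 1 and every interval $\mathcal I$. Under variance matching, (4) and (5) hold for the OU-based diffusion with $\varepsilon$ in place of $\delta$.*

Compared with Theorem 1 of HJZ, this admits discontinuous test functions and removes the factor $c^{-1/2}$ from the variance-mismatch term.

### 4.2. Sharpness of the OU Bound

HJZ showed that functions of the intensity attain the rate $\varepsilon$. The error is also visible in the queue length.

**Proposition 3.** *Under the assumptions of Proposition 1, there is a function $h\in C_c^\infty(\mathbb R)$ of $y$ alone, independent of $\lambda$, such that*
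$$\liminf_{\lambda\to\infty}\ \varepsilon^{-1}|\pi(h)-\pi^{\rm OU}(h)|>0 .$$

## 5. Modeling Implications

The table lists error orders under variance matching when $\mu\ne\theta$.

| Quantity | CIR, HJZ | CIR, this paper | OU, HJZ | OU, this paper |
|---|---|---|---|---|
| Smooth test functions | $\lambda^{-(2+\alpha)/4}$ | $\lambda^{-(1+\alpha)/2}$ | $\lambda^{-(1-\alpha)/2}$ | $\lambda^{-(1-\alpha)/2}$ |
| Delay probabilities | open | $\lambda^{-(1+\alpha)/2}$ | open | $\lambda^{-(1-\alpha)/2}$ |
| Weighted total variation | not treated | $\lambda^{-(1+\alpha)/2}$ | not treated | $\lambda^{-(1-\alpha)/2}$ |
| Mean number of customers | $\lambda^{\alpha/4}$ | $1$ | $\lambda^\alpha$ | $\lambda^\alpha$ |

The kink in the departure rate therefore causes no loss in the order of accuracy. On smooth functions of the queue length, preserving the CIR intensity improves the worst-case error by exactly the order $\lambda^\alpha$. These rates agree with the experiments in Figure 3 of HJZ, which at $\alpha=0.6$ show slopes near $-0.80$ for the CIR-preserving diffusion and $-0.20$ for the OU-based diffusion.

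## 6. Conclusion

The variance-matched CIR-preserving diffusion approximates the joint stationary distribution to within the scaled size of one customer, and this order is optimal. The OU-based diffusion has error of order $\lambda^{-(1-\alpha)/2}$, even when only the queue length is observed.

Two questions remain. Our constants depend on $\alpha$, and we do not claim uniformity as $\alpha\uparrow1$. In addition, Proposition 1 concerns the constant volatility $c^*$. A state-dependent volatility, as in Braverman, Dai, and Fang (2020), may give a faster rate on smooth test functions.

---

# Supplementary Material

## EC.1. Generator Comparison and Moment Bounds

### EC.1.1. Exact and Diffusion Generators

Put $\rho=c^2/2$, $a_0=\min(\mu,\theta)$, and $a_1=\max(\mu,\theta)$. Let $\nabla^-\psi=(\nabla\psi)(\cdot-\delta)$ and $\Delta=\nabla^-\nabla$, where shifts act on $y$. Define
$$\gamma(y)=\mu\mathbb I\{y<0\}+\theta\mathbb I\{y\ge0\},\qquad \gamma_-=\gamma(\cdot-\delta).$$
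Then $\nabla q=\gamma$ on $\delta\mathbb Z$, and $q'=\gamma$ away from zero.

The scaled queue jumps up at rate $\delta^{-2}(r+\delta u)=\delta^{-2}rv$ and down at rate $\delta^{-2}(r+\delta q)$. The latter rate vanishes when the system is empty. The three generators are
$$G=Q+A,\qquad L^{\rm CIR}=Q^c+A,\qquad L^{\rm OU}=Q^c+A^0,$$
where
$$Q=r\Delta+u\nabla-q\nabla^-,\qquad Q^c=\rho\,\partial_y^2+(u-q)\partial_y,$$
$$A=-\kappa u\,\partial_u+\tfrac12\sigma^2v\,\partial_u^2,\qquad A^0=-\kappa u\,\partial_u+\tfrac12\sigma^2\partial_u^2 .$$

Let $T_t$ be the semigroup of the exact process, and let
$$S_t\psi(y,u)=\mathbb E_{y,u}\Big[e^{-\int_0^t\gamma(\tilde X(s))\,ds}\,\psi(\tilde X(t),\tilde I(t))\Big].$$
We also use *smoothed diffusions*, in which $g$ is replaced by a mollification $g_\eta$, $0<\eta\le1$, with $a_0\le g_\eta'\le a_1$ and $|g_\eta-g|\le a_1\eta$.

### EC.1.2. Moments and Couplings

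**Lemma 1.** *Let $P_t$ be the semigroup of the exact process or of either diffusion, smoothed or not. Uniformly in $\eta$, the following hold.*

*(a) For every $k\ge0$, $P_tw^k\le Cw^k$ for all $t\ge0$, and the stationary mean of $w^k$ is at most $C$.*

*(b) There is a constant $\omega>0$ such that copies started from $z$ and $z'$ can be coupled at expected distance at most $Ce^{-\omega t}|z-z'|$ at time $t$. For the OU-based diffusion, this bound holds pathwise.*

*(c) For the exact process, $\nabla T_t\psi=S_t\nabla\psi$, and hence $\|\nabla T_t\psi\|_k\le Ce^{-a_0t}\|\nabla\psi\|_k$. For the diffusions, $\|\partial_yP_t\psi\|_k\le Ce^{-a_0t}\|\partial_y\psi\|_k$.*

*(d) If $\psi$ is $C^2$ in $u$ and $\psi,\psi_u,G\psi$ have polynomial growth, then $\pi(G\psi)=0$.*

*Proof.* (a) Let $W=1+y^2+2u^2/(\kappa a_0)$. By Young's inequality, the drift part of each generator applied to $W$ is
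$$2y(u-q)-4u^2/a_0\le-a_0y^2-2u^2/a_0+C.$$
The infinitesimal variances are at most $Cw$ and jumps have size at most one. Second-order terms therefore contribute at most $CW^{p-1/2}$ when the generator is applied to $W^p$, $p\ge1$. The result is at most $-W^p/C+C$, and Dynkin's formula with localization gives both claims.

(b) Suppose first that $y\le y'$ and $u\le u'$. Use the same Brownian motions for both copies. The comparison theorem keeps the intensities ordered. For the exact process, give the upper copy every arrival of the lower copy, and let the copies share departures whenever they coincide. In each model the queue coordinates remain ordered. Writing $(Y,Z)$ and $(Y',Z')$ for the two copies,
$$\mathbb E(Z'_t-Z_t)=e^{-\kappa t}(u'-u),\qquad \tfrac d{dt}\mathbb E(Y'_t-Y_t)\le\mathbb E(Z'_t-Z_t)-a_0\mathbb E(Y'_t-Y_t).$$
For a general pair, compare each point with their coordinatewise maximum. In the OU case these relations hold without expectations.

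(c) Start two exact queues at $y$ and $y+\delta$ with the same intensity and arrivals. Couple departures so that the extra customer leaves at rate $\gamma$, evaluated at the lower queue. The queues coincide afterward. This gives the identity, and (a) gives the bound. Synchronously coupled diffusions with the same initial intensity satisfy $|Y_t-Y'_t|\le e^{-a_0t}|y-y'|$, which gives the last claim.

(d) Apply Itô's formula to the stationary process. The local martingale has a variance rate of polynomial growth, so it is a martingale by (a). ∎

### EC.1.3. An Averaging Identity

For $y\in\delta\mathbb Z$, suppressing $u$, define
$$\mathcal C^\pm f(y)=\int_0^1(1-s)f(y\pm\delta s)\,ds,\qquad \mathcal A=\mathcal C^++\mathcal C^-,\qquad \mathcal Ef(y)=\int_0^1(2s-1)f(y+\delta s)\,ds .$$
Then $\bar\pi(h)=\pi(\mathcal Ah)$. Define also
$$\mathcal Mf=(r-\rho)\Delta\mathcal Af+\rho\,\Delta(\mathcal Af-f)+\delta u\,\Delta\mathcal C^+f+\delta q\,\Delta\mathcal C^-f+\delta\,\nabla^-(\gamma\,\mathcal Ef). \tag{EC.1}$$
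The operator $\mathcal M$ involves no derivatives of $f$, and it annihilates functions of $u$ alone.

**Lemma 2.** *If $f$ is $C^2$ in $y$, then $Q\mathcal Af-\mathcal AQ^cf=\mathcal Mf$ on $\delta\mathbb Z\times J$.*

*Proof.* Integration by parts gives
$$\mathcal Af_{yy}=\Delta f,\qquad \mathcal Af_y=\nabla^-\mathcal C^+f+\nabla\mathcal C^-f .$$
Since $\nabla-\nabla^-=\delta\Delta$, it follows that
$$\nabla\mathcal Af-\mathcal Af_y=\delta\Delta\mathcal C^+f,\qquad \nabla^-\mathcal Af-\mathcal Af_y=-\delta\Delta\mathcal C^-f .$$
The function $q$ is linear on each lattice cell, and $\mathcal Ef(y)=\delta\int_0^1s(1-s)f_y(y+\delta s)\,ds$. Hence
$$\mathcal A(qf_y)-q\,\mathcal Af_y=\gamma(y)\mathcal Ef(y)-\gamma(y-\delta)\mathcal Ef(y-\delta)=\delta\nabla^-(\gamma\,\mathcal Ef).$$
Substituting these identities into the definitions of $Q$ and $Q^c$ proves the lemma. ∎

## EC.2. Gradient Bounds

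Let $K=(1+\alpha)/(1-\alpha)$, so that $\delta^{-1}=\varepsilon^{-K}$. Then
$$\delta^{-1}\le(4w)^K\qquad\text{whenever }|u|\ge1/(4\varepsilon). \tag{EC.2}$$
Near the CIR boundary, this allows us to absorb crude bounds into the polynomial weight.

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals one on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Put $\chi(u)=\chi_0(\varepsilon u)$.

**Lemma 3.** *Let $k\ge0$ and $0<t\le1$.*

*(a) For every Borel $h$,* $\ \|\nabla T_th\|_{k+K}\le C\min\{t^{-3/2},(rt)^{-1/2}\}\|h\|_k$.

*(b) For the OU-based diffusion, and for the CIR-preserving diffusion with $c\ge\delta$, every $h\in C_c^\infty$ satisfies* $\ \|\partial_yP_th\|_{k+K}\le C\min\{t^{-3/2},(\rho t)^{-1/2}\}\|h\|_k$.

*(c) For the OU-based diffusion and $h\in C_c^\infty$,* $\ \|\partial_uP_th\|_k\le Ct^{-1/2}\|h\|_k$.

*Proof.* We treat the exact process and the smoothed diffusions together, with generator $\mathcal L$ and semigroup $P_t$. Take $h$ smooth and compactly supported with $\|h\|_k\le1$. Let $F=P_th$. Let $N=\nabla F$ for the exact process and $N=F_y$ for a diffusion. For a smoothed diffusion, read $\gamma$ as $g_\eta'$. In the OU case, set $\varepsilon=0$ in $A$, $v$, and $\chi$.

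**Step 1: Differential identities.** By Lemma 1(b), $F$, $N$, and $F_u$ are bounded. Also $F\to h$ uniformly as $t\downarrow0$, because $\mathcal Lh$ is bounded. Interior parabolic regularity makes $F$ smooth for $t>0$. For the exact process, it is applied in $(t,u)$ at each lattice point, with the neighboring values as source terms.

Put $\mathcal H=\partial_t-\mathcal L$. Commuting $\mathcal L$ with the two derivatives gives
$$\mathcal HF=0,\qquad \mathcal HN=-\gamma N,\qquad \mathcal HF_u=N-\kappa F_u+\tfrac12\sigma^2\varepsilon F_{uu}. \tag{EC.3}$$
For any smooth function $\Phi$,
$$\mathcal H(\Phi^2)\le2\Phi\,\mathcal H\Phi-\sigma^2v\,\Phi_u^2-
\begin{cases}rv(\nabla\Phi)^2,&\text{exact process},\\ 2\rho\,\Phi_y^2,&\text{diffusion}.\end{cases} \tag{EC.4}$$
If $\zeta$ does not depend on $y$, then $\mathcal H(\zeta\Phi)=\zeta\mathcal H\Phi+\Phi\mathcal H\zeta-\sigma^2v\zeta_u\Phi_u$.

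We use the following comparison principle. Suppose $\Phi$ is bounded, continuous up to time zero, and smooth at positive times, and that $\mathcal H\Phi\le b$ for a function $b(y,u)\ge0$ of polynomial growth. Then Itô's formula, localization, and bounded convergence give
$$\Phi(t)\le P_t\Phi(0)+\int_0^tP_sb\,ds. \tag{EC.5}$$

**Step 2: Smoothing by counting noise.** For a diffusion, (EC.3) and (EC.4) give $\mathcal H(F^2+2\rho tN^2)\le0$. Therefore
$$|N|\le C(\rho t)^{-1/2}w^k. \tag{EC.6}$$
For the exact process, $|N|\le C\delta^{-1}w^k$ by Lemma 1(a). Using (EC.2),
$$\mathcal H(2F^2+rtN^2)\le r(1-2v)N^2\le N^2\,\mathbb I\{u<-1/(2\varepsilon)\}\le Cw^{2k+2K}.$$
Now (EC.5) yields $|N|\le C(rt)^{-1/2}w^{k+K}$ for $t\le1$.

**Step 3: Smoothing by intensity noise.** Define
$$\zeta=\sqrt t\,\chi(u),\qquad \phi=\zeta^2N,\qquad \psi=F_u,\qquad U=\zeta\phi,\qquad V=\zeta\psi,$$
$$\Psi=U^2+(4V-U)^2 .$$
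The function $\Psi$ is bounded by a multiple of $t$ for $t\le1$, and $\mathcal H\Psi=0$ outside the support of $\chi$. On that support,
$$\tfrac12\le v\le\tfrac32,\qquad \zeta\,\partial_t\zeta=\tfrac12\chi^2,\qquad |\zeta|+|\zeta_u|+|A\zeta|\le C\sqrt t .$$
We have $\zeta^3N_u=U_u-3\zeta_u\phi$ and $\zeta\psi_u=V_u-\zeta_u\psi$. The product rule and (EC.3) then give
$$\zeta\mathcal HU=\big(\tfrac32\chi^2-\gamma\zeta^2-3\zeta A\zeta-3\sigma^2v\zeta_u^2\big)\phi-3\sigma^2v\zeta_u(U_u-3\zeta_u\phi),$$
$$\zeta\mathcal HV=\phi+\big(\tfrac12\chi^2-\kappa\zeta^2-\zeta A\zeta\big)\psi+\big(\tfrac12\sigma^2\varepsilon\zeta-\sigma^2v\zeta_u\big)(V_u-\zeta_u\psi).$$
Write $E^2=\phi^2+\psi^2+U_u^2+V_u^2$. Up to errors bounded by $C\sqrt t\,E$, these two expressions equal $\frac32\chi^2\phi$ and $\phi+\frac12\chi^2\psi$. Apply (EC.4) to both squares in $\Psi$, and use $U_u^2+(4V_u-U_u)^2\ge\frac12(U_u^2+V_u^2)$:
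$$\begin{aligned}
\mathcal H\Psi&\le(6\chi^2-8)\phi^2+(32-16\chi^2)\phi\psi+16\chi^2\psi^2-\tfrac14\sigma^2(U_u^2+V_u^2)+C\sqrt t\,E^2\\
&\le-\phi^2+272\,\psi^2-\tfrac14\sigma^2(U_u^2+V_u^2)+C\sqrt t\,E^2 .
\end{aligned}$$
Choose a constant $t_0\in(0,1]$ with $C\sqrt{t_0}\le\min\{1,\sigma^2/4\}$. For $t\le t_0$, we obtain $\mathcal H\Psi\le273\,\psi^2$ on the support of $\chi$.

Since $\mathcal H(F^2)\le-\sigma^2v\psi^2$, it follows that $\mathcal H(\Psi+546\sigma^{-2}F^2)\le0$ everywhere. By (EC.5), $\Psi\le CP_t(h^2)\le Cw^{2k}$. Because $\Psi\ge\max\{U^2,8V^2\}$,
$$t^{3/2}|N|+t^{1/2}|F_u|\le Cw^k\qquad\text{wherever }\chi=1,\quad t\le t_0. \tag{EC.7}$$

**Step 4: Completion.** In the OU case, (EC.7) holds everywhere. In the other two cases it holds for $|u|\le1/(4\varepsilon)$. For the remaining $u$, we have $|N|\le C\delta^{-1}t^{-1/2}w^k$. This follows from the crude bound for the exact process, and from (EC.6) and $c\ge\delta$ for the CIR-preserving diffusion. By (EC.2), $|N|\le Ct^{-3/2}w^{k+K}$ in all cases. The semigroup property and Lemma 1(b), (c) extend the estimates from $t_0$ to $1$.

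Synchronous coupling keeps the smoothed and original diffusions within $a_1\eta/a_0$ of each other. Their semigroups therefore converge uniformly on $h$, and the weighted Lipschitz bounds pass to the limit $\eta\downarrow0$. This proves (b) and (c).

Finally, at each state the map $h\mapsto\nabla T_th(y,u)$ is integration against a signed measure. Its weighted total variation is the supremum over smooth, compactly supported test functions. Hence (a) extends to Borel $h$. ∎

## EC.3. Proof of Proposition 2

Write $\Lambda(\psi)=\pi(\nabla\psi)$, and define
$$R\psi(y,u)=\mu\psi(y,u)+(\theta-\mu)\big[\psi(y^+,u)-\psi(0,u)\big].$$
Since $0\in\mathbb L$,
$$\nabla R\psi=\gamma\nabla\psi,\qquad \|R\psi\|_k\le C\|\psi\|_k . \tag{EC.8}$$
Thus multiplying a gradient by the discontinuous rate $\gamma$ produces another gradient, with no loss in the norm.

Along any path, $1=e^{-\int_0^t\gamma}+\int_0^t\gamma(\tilde X(s))e^{-\int_s^t\gamma}\,ds$. The Markov property therefore gives
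$$T_t\phi=S_t\phi+\int_0^tT_{t-s}(\gamma S_s\phi)\,ds. \tag{EC.9}$$
Take $\phi=\nabla\psi$ and integrate against $\pi$. Stationarity, Lemma 1(c), and (EC.8) yield
$$\Lambda(\psi)=\Lambda(T_t\psi)+\int_0^t\Lambda(RT_s\psi)\,ds. \tag{EC.10}$$

**First differences.** Let $\ell_k=\sup\{|\Lambda(\psi)|:\|\psi\|_k\le1\}$. This is finite because $\|\nabla\psi\|_k\le C\delta^{-1}\|\psi\|_k$. By Lemma 3(a), Lemma 1(a), and (EC.10),
$$\ell_k\le Ct^{-3/2}+Ct\,\ell_k,\qquad 0<t\le1 .$$
Choosing $t$ to be a sufficiently small constant proves (7).

**Second differences.** Apply $\Lambda$ to (EC.9). Then use (EC.10) for both $\Lambda(T_t\phi)$ and $\Lambda(T_{t-s}(\gamma S_s\phi))$. This gives
$$\Lambda(S_t\phi)=\Lambda(\phi)-\int_0^t\Lambda(RT_s\phi)\,ds-\int_0^t\Lambda(\gamma S_s\phi)\,ds+\int_0^t\!\!\int_s^t\Lambda\big(RT_{s'-s}(\gamma S_s\phi)\big)\,ds'\,ds .$$
By Fubini's theorem and (EC.9), the double integral equals $\int_0^t\Lambda(R(T_{s'}-S_{s'})\phi)\,ds'$. Hence
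$$\Lambda(\phi)=\Lambda(S_t\phi)+\int_0^t\Lambda\big((R+\gamma)S_s\phi\big)\,ds .$$
The first term on the right vanishes as $t\to\infty$, since $\|S_t\phi\|_k\le Ce^{-a_0t}\|\phi\|_k$. Take $\phi=\nabla\psi$ and apply (7) with exponent $k+K$:
$$|\pi(\nabla^2\psi)|\le C\int_0^\infty\|\nabla T_s\psi\|_{k+K}\,ds. \tag{EC.11}$$

By Lemmas 1(c) and 3(a), the integrand satisfies three bounds:

- it is at most $C\|\nabla\psi\|_k$ for all $s$;
- it is at most $C\min\{s^{-3/2},(rs)^{-1/2}\}\|\psi\|_k$ for $s\le1$;
- it is at most $Ce^{-a_0s}\|\psi\|_k$ for $s\ge1$.

Using the first bound on $(0,\tau)$ and $s^{-3/2}$ on $(\tau,1)$ proves (8). Using $(rs)^{-1/2}$ on $(0,1)$ proves (9). ∎

If $\psi$ is defined on all of $\delta\mathbb Z\times J$, we may apply the proposition to $\psi(\cdot-\delta)$. Thus (7)–(9) also hold with $\nabla^-$ and $\Delta$ on their left-hand sides.

## EC.4. Proof of Theorem 1 and Related CIR Results

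### EC.4.1. The Generator Remainder

Put $\Theta=\delta+|r-\rho|$.

**Lemma 4.** *Let $f$ be Borel and locally Lipschitz in $y$, with $\|f\|_k+\|f_y\|_k<\infty$. For $\tau\in(0,1]$,*
$$|\pi(\mathcal Mf)|\le C\Theta\big\{(\tau+\sqrt\rho)\|f_y\|_k+\tau^{-1/2}\|f\|_k\big\}.$$

*Proof.* Each of $\mathcal Af$, $\mathcal C^\pm f$, and $\mathcal Ef$ has norm at most $C\|f\|_k$, and its forward difference has norm at most $C\|f_y\|_k$. We bound the five terms of (EC.1).

The first and third terms are controlled by (8), since $u$ commutes with $\Delta$. The fifth is controlled by (7).

For the fourth, set $\psi=\mathcal C^-f$. The discrete product rule and (EC.8) give
$$q\,\Delta\psi=\Delta(q\psi)-\nabla^-\big[\gamma\,\psi(\cdot+\delta)+R\psi\big].$$
Apply (8) with exponent $k+1$ to $\Delta(q\psi)$, and (7) to the other part.

For the second term, $\|\mathcal Af-f\|_k\le C\delta\|f_y\|_k$. By (9), its expectation is at most $C\sqrt\rho\,\delta\sqrt{\rho/r}\,\|f_y\|_k$ in absolute value. Since $\delta\le r$,
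$$\delta\sqrt{\rho/r}\le\delta(1+|\rho-r|/r)\le\Theta .\qquad ∎$$

### EC.4.2. Steady-State Error Bound

*Proof of Theorem 1.* For the first distance in (2), it suffices to consider $h\in C_c^\infty(\mathbb R\times J)$ with $\|h\|_m\le1$. Let $F_t=P_th-\pi^{\rm CIR}(h)$.

By Lemma 1(b), $\|F_t\|_1$ and the Lipschitz constant of $F_t$ decay exponentially, with constants depending on $h$. Hence $f=-\int_0^\infty F_t\,dt$ is Lipschitz and satisfies
$$P_sf-f=\int_0^sP_t\big(h-\pi^{\rm CIR}(h)\big)\,dt.$$
The operator $L^{\rm CIR}$ is locally uniformly elliptic with locally Lipschitz coefficients. Interior Schauder regularity gives $f\in C^2$ and $L^{\rm CIR}f=h-\pi^{\rm CIR}(h)$.

Since $\mathcal A$ commutes with $A$, Lemma 2 gives
$$G\mathcal Af=\mathcal Ah-\pi^{\rm CIR}(h)+\mathcal Mf .$$
The right-hand side has polynomial growth, so Lemma 1(d) applies. Fubini's theorem then yields
$$\bar\pi(h)-\pi^{\rm CIR}(h)=\int_0^\infty\pi(\mathcal MF_t)\,dt. \tag{EC.12}$$

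Let $k=m+K$. For $t\le1$, we have $\|F_t\|_k\le C$, and Lemma 3(b) gives $(t+\sqrt\rho)\|\partial_yF_t\|_k\le Ct^{-1/2}$. Lemma 4 with $\tau=t$ gives
$$|\pi(\mathcal MF_t)|\le C\Theta\,t^{-1/2}. \tag{EC.13}$$

For $t\ge1$, Lemma 1(c) gives $\|\partial_yF_t\|_k\le Ce^{-a_0t}$. Replacing $F_t$ by $F_t(y,u)-F_t(0,u)$ leaves $\mathcal MF_t$ unchanged, and the new function has $\|\cdot\|_{k+1}$ norm at most $Ce^{-a_0t}$. Lemma 4 with $\tau=1$ gives
$$|\pi(\mathcal MF_t)|\le C\Theta\,e^{-a_0t}. \tag{EC.14}$$
Integrating (EC.13) and (EC.14) proves $d_m(\bar\pi,\pi^{\rm CIR})\le C\Theta$.

For the second distance, let $|h|\le w^m$ on $\delta\mathbb Z\times J$, and put $h^\delta(y,u)=h(\delta\lfloor y/\delta\rfloor,u)$. Then $\pi_\delta^{\rm CIR}(h)=\pi^{\rm CIR}(h^\delta)$ and $\mathcal Ah^\delta=h-\frac\delta2\nabla^-h$. By (7), $|\bar\pi(h^\delta)-\pi(h)|\le C\delta$. Applying the first bound to $h^\delta$ completes the proof. ∎

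### EC.4.3. Piecewise Lipschitz Test Functions

*Proof of Corollary 1.* Fix $y_0\in\delta\mathbb Z$. Apply (7) to $w(y_0,u)^m\mathbb I\{y>y_0\}$ if $y_0\ge0$, and to $-w(y_0,u)^m\mathbb I\{y\le y_0\}$ otherwise. Both functions have norm at most one, so
$$\pi(w^m\mathbb I\{y=y_0\})\le C\delta .$$
We have $|\mathcal Ah-h|\le C\delta w^m$ except at the lattice points within distance $\delta$ of an endpoint of $\mathcal I$. There are at most six such points, and at each the difference is at most $Cw^m$. Therefore
$$|\bar\pi(h)-\pi(h)|\le C\delta. \tag{EC.15}$$
Theorem 1 now gives (3) for $c\ge\delta$.

Suppose $c<\delta$ and $\mathcal I=\mathbb R$. Run stationary versions of (1) with volatilities $c$ and $\delta$, using the same $Z$ and $B_1$. Their queue difference $D_t$ satisfies
$$\tfrac d{dt}\mathbb ED_t^2\le-2a_0\mathbb ED_t^2+\delta^2 .$$
Let $t\to\infty$. By Cauchy–Schwarz and Lemma 1(a), the two stationary expectations of $h$ differ by at most $C\delta$. Since $|r-\delta^2/2|\le|r-c^2/2|+\delta$, the bound at volatility $\delta$ implies the bound at $c$. ∎

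*Proof of Corollary 2.* For (4), take $h_1=(1+\min\{|a|,|y|\})^m$, with $\mathcal I=(a,\infty)$ if $a\ge0$ and $\mathcal I=(-\infty,a]$ otherwise. For (5), take $\mathcal I=[0,\infty)$ with $h_1=1$ and $h_1=v$, noting that $I/\lambda=v(\tilde I)$. For (6), take $h=y$ and $h=y^+$, and multiply by $\delta^{-1}$. ∎

### EC.4.4. Sharpness

In this subsection $c=c^*$, $\alpha\in(0,1)$, and $\beta\to\beta_\infty$. In particular, $\rho=r\to0$.

We use stationary generator identities for the diffusions with test functions built from polynomials and piecewise polynomial $C^1$ functions of $y$. These identities follow from the Itô–Tanaka formula, because $c>0$ and $Y$ spends zero Lebesgue time at the origin.

**Reduction to piecewise polynomials.** It suffices to prove the lower bound for locally Lipschitz functions $h_\lambda(y)$ with $|h_\lambda'|\le C(1+|y|)^2$ and $h_\lambda'\to h_\infty'$ almost everywhere. Indeed, (4) with $m=4$ gives
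$$|(\pi-\pi^{\rm CIR})(h-h_\lambda)|\le C\delta\int_{\mathbb R}\frac{|h'(a)-h'_\lambda(a)|}{(1+|a|)^4}\,da. \tag{EC.16}$$
Cutting off and mollifying $h_\infty$ produces a fixed $h\in C_c^\infty(\mathbb R)$ for which the limit of this integral is as small as we wish.

*Proof of Proposition 1 when $\mu\ne\theta$.* Let $\psi_1=q+\kappa y$ and $h_\lambda=q\psi_1$. Choose $\Phi(y)$ with $\Phi'=\psi_1$, and $\Phi_\delta(y)$ with $\nabla\Phi_\delta=\psi_1$. Direct calculation gives
$$L^{\rm CIR}(yu+\Phi)=u^2-h_\lambda+r(\gamma+\kappa),\qquad G(yu+\Phi_\delta)=u^2-h_\lambda+(r+\delta q)(\gamma_-+\kappa).$$
The two stationary distributions have the same $u$-marginal. Moreover, $\pi(q)=0$ because $Gy=u-q$, and $\gamma_-=\mu+(\theta-\mu)\mathbb I\{y>0\}$ on the lattice. Taking stationary expectations and subtracting,
$$\pi(h_\lambda)-\pi^{\rm CIR}(h_\lambda)=(\theta-\mu)\Big\{\delta\,\pi(q\,\mathbb I\{y>0\})+r\big[\pi(y>0)-\pi^{\rm CIR}(y>0)\big]\Big\}.$$
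The last term is $O(r\delta)=o(\delta)$ by (4). Since $\beta=-\pi(g)$,
$$\pi(q\,\mathbb I\{y>0\})=\theta\,\pi(y\le0)\,\pi(y^+)+\mu\,\pi(y>0)\,\pi((-y)^+).$$
This is bounded away from zero provided that every subsequential weak limit $\pi_*$ of $\pi$ charges both open half-planes $\{y>0\}$ and $\{y<0\}$.

By Lemma 1(a), (d), such a limit satisfies $\pi_*(L_*p)=0$ for all polynomials $p$, where $L_*=(u-\beta_\infty-g)\partial_y+A^0$. Suppose that $\pi_*$ is carried by $\{y\ge0\}$ or by $\{y\le0\}$. Then $g(y)=\nu y$ almost surely for some $\nu\in\{\mu,\theta\}$, and
$$L_*(y^iu^j)=-(i\nu+j\kappa)y^iu^j+iy^{i-1}u^j(u-\beta_\infty)+\tfrac12\sigma^2j(j-1)y^iu^{j-2}.$$
Induction on $2i+j$ determines all moments of $\pi_*$. They are the moments of the Gaussian stationary law of this linear system, whose $y$-variance is $\sigma^2/[2\kappa\nu(\nu+\kappa)]>0$. A Gaussian law is determined by its moments and is not carried by a half-line. This contradiction completes the case $\mu\neq\theta$.

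*Proof of Proposition 1 when $\mu=\theta$.* Let $M=\int_{-\infty}^0e^{\mu s}Z(s)\,ds$ for a stationary intensity path, and condition on that path. The exact system is an infinite-server queue, so $X$ is Poisson with mean $\lambda/\mu+M/\delta$. Thus $\tilde X+\beta/\mu$ has conditional mean $M$, variance $r/\mu+\delta M$, and third central moment $\delta(r/\mu+\delta M)$. In the diffusion, $Y+\beta/\mu$ is conditionally Gaussian with mean $M$ and variance $r/\mu$. For $h_\lambda=(y+\beta/\mu)^3$, it follows that
$$\pi(h_\lambda)-\pi^{\rm CIR}(h_\lambda)=\delta\Big(3\,\mathbb EM^2+\frac r\mu\Big),\qquad \mathbb EM^2=\frac{\sigma^2}{2\kappa\mu(\mu+\kappa)}>0 .\qquad ∎$$

## EC.5. Proof of Theorem 2 and Related OU Results

### EC.5.1. Steady-State Error Bound

*Proof of Theorem 2.* Take $h\in C_c^\infty(\mathbb R^2)$ with $\|h\|_m\le1$. Put $F_t=P_th-\pi^{\rm OU}(h)$ and $f=-\int_0^\infty F_t\,dt$. As before, $f$ is Lipschitz and $C^2$, and $L^{\rm OU}f=h-\pi^{\rm OU}(h)$.

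Let $k=m+K+1$. Lemma 3(b), (c) and the pathwise coupling in Lemma 1(b) give $\|F_t\|_k+\|\partial_uF_t\|_k\le Ce^{-\omega t}$ for $t\ge1$. For $t\le1$, this sum is at most $Ct^{-1/2}$. Hence
$$\|f\|_k+\|f_u\|_k\le C. \tag{EC.17}$$

Let $\chi$ be the cutoff defined before Lemma 3, and set $\vartheta=\chi/v$ on $J$. Multiplication by $\vartheta$ makes the second-order intensity terms of the two generators agree. By Lemma 2,
$$\begin{aligned}
G(\vartheta\mathcal Af)={}&\chi\big(\mathcal Ah-\pi^{\rm OU}(h)\big)+\mathcal M(\chi f)+Q\big((\vartheta-\chi)\mathcal Af\big)\\
&+\big[\sigma^2v\vartheta'-\kappa u(\vartheta-\chi)\big]\mathcal Af_u+(A\vartheta)\,\mathcal Af .
\end{aligned} \tag{EC.18}$$
The left-hand side has $\pi$-mean zero by Lemma 1(d). We also have
$$(1-\chi)+|\vartheta-\chi|+|v\vartheta'|+|A\vartheta|\le C\varepsilon w .$$
Consequently, the mean of the first term on the right is $\bar\pi(h)-\pi^{\rm OU}(h)+O(\varepsilon)$. The two terms on the second line have mean $O(\varepsilon)$ by (EC.17).

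The arguments for (EC.13) and (EC.14) apply to $\chi F_t$, so $|\pi(\mathcal M(\chi f))|\le C\Theta$.

For the remaining term, write
$$Q\psi=r\Delta\psi+\nabla(u\psi)-\nabla^-(q\psi)+\gamma_-\psi(\cdot-\delta).$$
By (7), (9), and $r\le1$, we have $|\pi(Q\psi)|\le C\|\psi\|_{k+1}$. For $\psi=(\vartheta-\chi)\mathcal Af$, this is $O(\varepsilon)$.

Since $\delta\le\varepsilon$, these estimates prove (10). The remaining assertions follow from (EC.15) and the test functions in the proof of Corollary 2. ∎

### EC.5.2. Sharpness

*Proof of Proposition 3.* By Theorem 2, (EC.16) holds for the OU-based diffusion with $\varepsilon$ in place of $\delta$. It again suffices to find a suitable piecewise polynomial $h_\lambda$. Define
$$\psi_2=q+2\kappa y,\qquad \Phi_2(y)=\int_0^y\psi_2,\qquad \varphi=q\psi_2+\kappa\Phi_2,\qquad h_\lambda=q\varphi-\sigma^2y .$$
Then $|h_\lambda'|\le C(1+|y|)^2$, and $h'_\lambda$ converges almost everywhere.

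Let $L$ be either diffusion generator. Put $\varepsilon'=\varepsilon$ in the CIR case and $\varepsilon'=0$ in the OU case. Direct calculation gives
$$L(u^2y)=u^3-u^2\psi_2+\sigma^2y+\sigma^2\varepsilon'uy,$$
$$L(u\Phi_2)=u^2\psi_2-u\varphi+ru\psi_2',\qquad L\Big(\int_0^y\varphi\Big)=u\varphi-q\varphi+r\varphi' .$$
The sum of the right-hand sides is $u^3+\sigma^2\varepsilon'uy-h_\lambda+r(u\psi_2'+\varphi')$, and it has stationary mean zero. Subtracting the two resulting identities,
$$(\pi^{\rm CIR}-\pi^{\rm OU})(h_\lambda)=(\pi^{\rm CIR}-\pi^{\rm OU})(u^3)+\sigma^2\varepsilon\,\pi^{\rm CIR}(uy)+r\,(\pi^{\rm CIR}-\pi^{\rm OU})(u\psi_2'+\varphi').$$

We evaluate the three terms in turn.

1. The generator identities for $u^2$ and $u^3$ give $\pi^{\rm CIR}(u^3)=\sigma^4\varepsilon/(2\kappa^2)$ and $\pi^{\rm OU}(u^3)=0$.
2. The identities for $y$ and $y^2$ give $\pi^{\rm CIR}(uy)=\operatorname{Cov}(Y,g(Y))-r\ge-r$, because $g$ is increasing.
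3. Theorems 1 and 2 give $d_1(\pi^{\rm CIR},\pi^{\rm OU})\le C\varepsilon$, so the last term is $O(r\varepsilon)$.

Finally, $\pi(h_\lambda)-\pi^{\rm CIR}(h_\lambda)=O(\delta)=O(r\varepsilon)$ by Corollary 1. Since $r\to0$,
$$\liminf_{\lambda\to\infty}\ \varepsilon^{-1}\big[\pi(h_\lambda)-\pi^{\rm OU}(h_\lambda)\big]\ge\frac{\sigma^4}{2\kappa^2}>0 .\qquad ∎$$
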